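# Counting walls: a short proof of the classification of real affine cubic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finashin and Kharlamov proved that nonsingular real affine cubic surfaces transversal at infinity form fifteen deformation classes. We prove their theorem by counting the walls between the classes. The walls are described by conics meeting a plane cubic, and the classes are then read off from Cayley's four-nodal surface. The proof uses no blow-ups, no Cremona transformations and no prior classification of real projective cubic surfaces.

## 1. Introduction

Fix a real plane at infinity in $\mathbb P^3$. Let $U\subset\mathbb{RP}^{19}$ be the set of real cubic surfaces $X$ transversal to it, that is, those whose section $A$ at infinity is a nonsingular cubic curve. Let $\Delta\subset U$ consist of the surfaces with a singular point, real or not. A *class* is a connected component of $U\setminus\Delta$.

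The curve $A_{\mathbb R}$ consists of a circle $J$, which is non-contractible in $\mathbb{RP}^3$, and possibly an oval $O$. By Ehresmann's theorem, the topology of $(X_{\mathbb R},A_{\mathbb R})$ is constant on each class.

**Theorem** (Finashin–Kharlamov [FK, Theorem 1.2.1]). *There are exactly fifteen classes. Distinct classes have non-homeomorphic real parts $X_{\mathbb R}\setminus A_{\mathbb R}$, except for one pair. This pair consists of the surfaces for which $\chi(X_{\mathbb R})=-5$ and $A_{\mathbb R}$ has two components, both non-zero in $H_1(X_{\mathbb R})$. In one class of the pair, $O$ meets $12$ real lines of $X$ and $q(O)=2$. In the other, $O$ meets $16$ real lines and $q(O)=0$.*

Here $q:H_1(X_{\mathbb R};\mathbb Z/2)\to\mathbb Z/4$ is the Rokhlin–Guillou–Marin function. We need only its standard properties [DK]: it is preserved by deformation, it satisfies $q(\alpha+\beta)=q(\alpha)+q(\beta)+2\,\alpha\cdot\beta$, and it equals $2$ on real vanishing cycles.

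### Earlier work

The only earlier proof I know is that of [FK]. It starts from the deformation classification of real projective cubic surfaces [K, S] and then:

1. represents surfaces with connected real part as blow-ups of the plane, in families that include degenerate six-tuples;
2. pushes these families off the discriminant;
3. identifies different blow-up models by Cremona transformations;
4. treats surfaces with disconnected real part by a separate argument;
5. finds a mirror-symmetric surface in each of the fifteen cases, using Cayley's cubic.

Vassiliev [V] has since solved the related but different problem for the parabolic singularities $P_8$, with the help of a computer.

### What is new

The contribution is the proof. It needs neither the projective classification nor steps 1–4, and a single rotation replaces step 5.

We show directly that the classes are the vertices of two connected graphs, with $4$ and $11$ edges. The first graph therefore has at most five vertices. Ten edges of the second graph occur near Cayley's cubic and involve only nine vertices, so that graph has at most ten. The adjacency of the classes, a separate theorem in [FK], comes out at the same time.

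Studying nodal cubics first and smoothing the four-nodal one is Klein's method for projective surfaces [K]; see [ACT] for its history. In [FK, §4] the walls are described by conics and shown to be connected, but only after the classification and with its help. We reverse this order and give a short independent proof of connectedness. The convexity argument in Lemma 2, the idea of counting four lines for each edge of a tetrahedron, and the computation of $q(O)$ are taken from [FK]. No result of [FK] is assumed.

### Standard facts

Besides basic local analysis and surface topology, we use the following.

* A nonsingular real plane cubic has a Weierstrass form $y^2z=P(x,z)$, with $P$ monic in $x$. Since $PGL_3(\mathbb R)$ is connected, these curves form two connected families. Hence $U$ has two components: $U_1$, where $A_{\mathbb R}=J$, and $U_2$, where $A_{\mathbb R}=J\sqcup O$.
* With a real flex as zero, $A$ is a group, $J\cong\mathbb R/\mathbb Z$ is a subgroup, and $O$ is a coset of $J$. Six points of $A$ are cut out by a conic, necessarily unique, if and only if their sum is zero (Abel's theorem).
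* A nonsingular cubic surface has $27$ lines, which vary continuously with it.
* A semialgebraic subset of codimension at least $2$ does not disconnect a connected open subset of $\mathbb{RP}^n$.

## 2. The walls

Call $X\in U$ a *wall point* if, after a real translation, its affine equation is
$$g=f_3+f_2=0,$$
where $f_d(x,y,z)$ is homogeneous of degree $d$ and the conic $B=\{f_2=0\}$ meets $A=\{f_3=0\}$ in six distinct complex points.

The origin is then the only singular point of $X$. Indeed, at another singular point we would have $f_3+f_2=0$ and, by Euler's identity, $3f_3+2f_2=0$. So $f_2=f_3=0$ and $df_2=-df_3$ there, contradicting the transversality of $A$ and $B$.

**Lemma 1.**

(a) *The set $Z$ of points of $\Delta$ that are not wall points has codimension at least $2$ in $U$.*

(b) *Every wall point has a neighbourhood $N$ such that $N\setminus\Delta$ has two components, each containing $N\cap\Delta$ in its closure.*

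*Proof.* (a) Count parameters in the $20$-dimensional space of equations. A real singular point and a non-transversal pair $(f_3,f_2)$ give at most $3+15$ parameters. A non-real singular point comes with its conjugate. Singularities at two given points impose $8$ independent linear conditions, as one sees by taking coordinate points. This case gives at most $6+12$ parameters.

(b) As $B$ is not a double line, we may assume $f_2=cx^2\pm y^2\pm z^2$. If $c=0$, transversality gives $f_3(1,0,0)\ne0$.

For $f$ near $g$, all singular points of $\{f=0\}$ are near the origin. There the equations $f_y=f_z=0$ define an analytic curve parametrized by $x$. Let $\psi_f(x)$ be the restriction of $f$ to this curve. The singular points correspond to the multiple zeros of $\psi_f$, and
$$\psi_g(x)=cx^2+f_3(1,0,0)x^3+O(x^4).$$
By Weierstrass preparation and a shift of $x$, the function $\psi_f$ is a unit times $x^2+u$ (if $c\ne0$) or $x^3+vx+u$ (if $c=0$), where $u,v$ are real analytic in $f$.

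Adding $\alpha+\beta x$ to $f$ adds $\alpha+\beta x$ to $\psi_f$. So $u$, respectively $(u,v)$, is part of a local coordinate system on $U$. In these coordinates $\Delta$ is $\{u=0\}$, respectively $\{4v^3+27u^2=0\}$. Both sets have the stated property. ∎

The sign of $f_2$ is well defined on $\mathbb{RP}^2$. Hence $B$ meets $J$ and $O$ in even numbers of points, say $2i$ and $2j$. We *label* wall points as follows.

* In $U_1$ the label is $i\in\{0,1,2,3\}$.
* In $U_2$ the label is $*$ if $f_2$ is everywhere positive or everywhere negative on $A_{\mathbb R}$. Otherwise it is $(i,j)$, where $i+j\le3$.

Thus $(0,0)$ means that $f_2$ has opposite signs on $J$ and $O$. There are $4$ labels in $U_1$ and $11$ in $U_2$. A *wall* is the set of all wall points with a given label.

**Lemma 2.** *Each wall is non-empty and connected.*

*Proof.* **Step 1: for fixed $A$, the conics with a given label form a connected set.**

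Suppose first that the label prescribes some real intersection points. Let two such conics cut out the sets $D_0,D_1\subset A$. Join these by a path $D_t$ of conjugation-invariant six-point sets, ignoring the condition on the sum. This is possible because real points can be moved along their circles, and conjugate pairs in the connected surface $(A\setminus A_{\mathbb R})/\mathrm{conj}$.

The sum of the points of $D_t$ traces a loop in $J=\mathbb R/\mathbb Z$. Choose a real circle that meets $D_1$, and slide each point of $D_1$ on it to the position of the next. The set $D_1$ returns to itself, while its sum goes once around $J$. By appending a multiple of this motion we make the loop of sums contractible. It then lifts to a real function $s(t)$ vanishing at both ends.

Now translate $D_t$ by $-s(t)/6\in J$. The resulting sets have sum zero, so they give the required path of conics.

Suppose next that there are no real intersection points. The quadratic forms that are positive on $J$, and have the prescribed sign on $O$ if it exists, form an open convex cone. A non-transversal conic in this cone is tangent to $A$ at two conjugate points $p,\bar p$. For each $p$ such conics lie in a pencil. So they depend on at most $3$ real parameters out of $5$, and removing them leaves a connected set.

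**Step 2: each $A$ admits every label of its component $U_1$ or $U_2$.**

Write $f_3=y^2z-P(x,z)$. Take distinct real numbers $r_1,r_2,r_3$ with $P(r_k,1)\ne0$, and put
$$R=\prod_{k=1}^3(x-r_kz),\qquad f_2=y^2+\frac{R-P}{z}.\tag{1}$$
This is a quadratic form. On $A\cap\{z=1\}$ it equals $R(x,1)$, so it cuts out the six distinct points $(r_k,\pm\sqrt{P(r_k,1)})$.

Place $i$ of the $r_k$ in the projection of $J$ to the $x$-axis, $j$ in that of $O$, and the rest where $P<0$. For the label $(0,0)$, place all three between $O$ and $J$. For the label $*$, place all three to the left of $O$.

**Step 3: varying $A$.**

The pairs $(A,B)$ with a given label form an open subset of $\mathbb{RP}^9\times\mathbb{RP}^5$. It projects onto a connected family of cubics with connected fibres, so it is connected.

Translations do not change labels. Hence every point of a wall can be joined within the wall to one of the surfaces $\pm f_3+f_2=0$, for one fixed pair of the form (1). These two surfaces are joined by rotation about the $y$-axis, because $(x,y,z)\mapsto(-x,y,-z)$ preserves $f_2$ and changes the sign of $f_3$. ∎

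By Lemma 1(b), a wall point lies in the closure of one or two classes, and this set of classes is locally constant along the wall. By Lemma 2 it is constant. Call these classes the *sides* of the wall. Let $\Gamma_k$ be the graph whose vertices are the classes in $U_k$ and whose edges are the walls in $U_k$, each joining its sides.

**Corollary 3.** *The graphs $\Gamma_1$ and $\Gamma_2$ are connected, with $4$ and $11$ edges respectively.*

*Proof.* Send a point of $U_k\setminus Z$ to the component of $\Gamma_k$ containing its class or its wall. This map is surjective, and it is locally constant by Lemma 1(b). Its domain is connected by Lemma 1(a). ∎

## 3. The models

### Cayley's cubic

Let $X_0$ be the surface
$$F=x_1x_2x_3+x_1x_2x_4+x_1x_3x_4+x_2x_3x_4=0.$$
Where no coordinate vanishes, this reads $\sum1/x_k=0$, and the tangent plane has coefficients $x_k^{-2}$. The other points of $X_0$ lie on the six lines joining the coordinate points $p_1,\dots,p_4$. At $(x_1,x_2,0,0)$ the gradient is $x_1x_2\,(0,0,1,1)$.

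So the $p_k$ are the only singular points. Moreover, a plane $H=\{\sum a_kx_k=0\}$ with all $a_k\ne0$ is transversal to $X_0$ unless some choice of square roots gives $\sum\sqrt{a_k}=0$.

To see the real part, put $e=(1,1,1,1)$ and note that
$$F(x+\lambda e)=\frac{d}{d\lambda}\prod_{k=1}^4(x_k+\lambda).\tag{2}$$
By Rolle's theorem, every real line through $e$ meets $X_0$ in three real points. They never all coincide. Two coincide exactly when three of the $x_k$ are equal, and the double point is then one of the $p_k$.

The middle points, one on each line, form a projective plane $\Pi$. The outer points, one on each ray from $e$, form a sphere $\Sigma$. Thus
$$(X_0)_{\mathbb R}=\Pi\cup\Sigma,\qquad \Pi\cap\Sigma=\{p_1,\dots,p_4\}.$$
A point $x$ lies on $\Sigma$ exactly when $0$ is the largest or smallest root of (2). This gives three facts.

* $\Sigma$ misses the plane $\sum x_k=0$, where the roots of (2) have sum zero. We regard $\Sigma$ as a subset of the chart $\sum x_k=1$.
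* $\Sigma$ meets the line $p_kp_l$ exactly in the segment $[p_k,p_l]$. Indeed, for $x=(x_1,x_2,0,0)$ the other two roots have product $x_1x_2/2$.
* $\Sigma$ contains $(3:3:3:-1)$, for which the roots are $0,-3,-3$.

### Four planes

We use the planes $H$ with coefficients
$$a=(1,1,1,5),\quad(1,1,1,10),\quad(1,1,1,-1),\quad(1,1,-1,-4).$$
All four are transversal to $X_0$. For each, fix real coordinates in which it is the plane at infinity.

As $H$ misses the nodes, each circle of $A_{\mathbb R}$ lies in $\Pi$ or in $\Sigma$. The non-contractible circle $J$ must lie in $\Pi$, and $\Pi\setminus J$ is an open disc.

For the first plane, put $x_3=1$, $u=x_1+x_2$ and $v=x_1-x_2$. The section becomes
$$(u-4)v^2=u(u^2+4).$$
This is a double cover of the $u$-line with exactly two real branch points, so $A_{\mathbb R}=J$.

For the other three planes, $\sum a_kx_k$ takes both signs on $\Sigma$, as one sees at the nodes and at $(3:3:3:-1)$. Hence there is an oval $O=H\cap\Sigma$. It cuts $\Sigma$ into two discs, distinguished by the sign of $\sum a_kx_k$. The nodes are divided between the discs as $4+0$, $3+1$ and $2+2$ respectively. By the second fact above:

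> **(E)** The line $p_kp_l$ meets $O$ if $p_k$ and $p_l$ lie in different discs. Otherwise it meets $J$.

### Smoothing the nodes

For small $t\in\mathbb R^4$, let $X_t$ be given by $F_t=F+\sum t_kx_k^3=0$. It is still transversal to the four planes. Write
$$F_t=t_4x_4^3+x_4Q+C_t,$$
$$Q=x_1x_2+x_1x_3+x_2x_3,\qquad C_t=x_1x_2x_3+t_1x_1^3+t_2x_2^3+t_3x_3^3.$$
By the Morse lemma with parameters, $X_t$ is given near $p_4$ by $\eta^2+\zeta^2-\xi^2=t_4$. At $t=0$, one half of this cone belongs to $\Pi$ and the other to $\Sigma$. They separate if $t_4<0$, and they are joined by a *neck* if $t_4>0$. The same holds at the other nodes.

If all $t_k\neq0$, then $X_t$ is nonsingular, and we call $(X_t,H)$ a *model*. Its real part is $\Pi\sqcup\Sigma$ joined by $n$ necks, where $n$ is the number of positive $t_k$. Its Euler characteristic is $3-2n$.

* The first plane gives models in $U_1$ with $n=0,\dots,4$ necks. Choose one for each $n$ and call it $M_n$.
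* The other planes give models in $U_2$. Such a model has *type* $\{i,j\}$ if one disc of $\Sigma\setminus O$ carries $i$ necks and the other carries $j$. All nine unordered pairs with $i+j\le4$ occur. The affine real part consists of the open disc $\Pi\setminus J$, joined to two other open discs by $i$ and $j$ necks.

### One more surface

Take $A$ with an oval, and a generic positive definite $f_2$. Then $f_3+f_2=0$ lies on the wall $*$. For small $\varepsilon>0$, the surface
$$M_*=\{f_3+f_2=\varepsilon\}$$
is nonsingular and represents a side of this wall.

Its real part contains a small sphere, which each line through the origin crosses twice. The third intersection points form a projective plane containing $J$ and $O$. So the affine real part of $M_*$ is the disjoint union of a sphere, a disc and an annulus. In particular it has a compact component, which no model of type $\{i,j\}$ has.

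**Lemma 4.** *In a model of type $\{i+1,j\}$, shrink one of the $i+1$ necks by decreasing its parameter $t_k$ to $0$. The result lies on the wall $(i,j)$.*

*Proof.* Renumber so that $t_4=0$. The tangent cone at $p_4$ is $\{Q=0\}$. With $(x_1:x_2:x_3)$ as coordinates on $H$, we therefore have $A\cap B=\{Q=C_t=0\}$. For $t=0$ this consists of the three coordinate points $H\cap p_4p_k$, each counted twice.

Near $(1:0:0)$, parametrize the conic as $(1:u:-u/(1+u))$. On it,
$$C_t=t_1-u^2\bigl(1+O(u)\bigr),$$
uniformly in $t$. So the double point splits into two distinct points, which are real exactly when $t_1>0$. The same holds for $t_2$ and $t_3$.

Thus we have a wall point, and each remaining neck contributes two real points. By (E), there are $2i$ of them on $J$ and $2j$ on $O$.

If $i=j=0$, we must still exclude the label $*$. The two sides of our wall contain models of types $\{1,0\}$ and $\{0,0\}$, which have different Euler characteristics. Neither is equivalent to $M_*$, so the wall is not $*$. ∎

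## 4. Proof of the theorem

### There are no other classes

A connected graph with four edges has at most five vertices. The models $M_0,\dots,M_4$ have different Euler characteristics, so they represent all the classes in $U_1$.

Now consider $U_2$. By Lemma 4, the wall $(i,j)$ has two distinct sides. The side with smaller Euler characteristic contains *every* model of type $\{i+1,j\}$. The other side contains a model of type $\{i,j\}$. For the wall $(0,0)$ it contains every model of type $\{0,0\}$, since each of these comes from one of type $\{1,0\}$ by changing the sign of one $t_k$.

Consequently all models of type $\{i,j\}$ lie in one class $M_{i,j}=M_{j,i}$, and the ten edges $(i,j)$ have all their ends among these classes. The connected graph $\Gamma_2$ has only one more edge, hence at most one more vertex. That vertex is the class of $M_*$.

### Topology

Section 3 gives the following invariants of $X_{\mathbb R}\setminus A_{\mathbb R}$. Its Euler characteristic equals that of $X_{\mathbb R}$.

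| Class | Ends | $\chi$ | Components |
|---|---|---|---|
| $M_0$ | 1 | $3$ | 2 |
| $M_n$, $1\le n\le4$ | 1 | $3-2n$ | 1 |
| $M_*$ | 3 | $3$ | 3, one compact |
| $M_{0,0}$ | 3 | $3$ | 3, none compact |
| $M_{n,0}$, $1\le n\le 4$ | 3 | $3-2n$ | 2 |
| $M_{1,1}$ | 3 | $-1$ | 1 |
| $M_{2,1}$ | 3 | $-3$ | 1 |
| $M_{3,1}$, $M_{2,2}$ | 3 | $-5$ | 1 |

These invariants separate all fifteen entries except $M_{3,1}$ and $M_{2,2}$. Those two affine real parts are orientable, being regular level sets in $\mathbb R^3$. So both are surfaces of genus $2$ with three punctures.

The classes with $\chi=-5$ and an oval are $M_{4,0}$, $M_{3,1}$ and $M_{2,2}$. The circle $J$ is always non-zero in $H_1(X_{\mathbb R})$, since it is non-zero in $H_1(\mathbb{RP}^3)$. In $M_{4,0}$ the oval bounds a disc. In the other two it does not separate $X_{\mathbb R}$, so it is non-zero even modulo $2$. This is the stated description of the exceptional pair.

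### The function $q$

In a model of type $\{i,j\}$ with $i+j=4$, the oval and the waists of the $j$ necks together bound a disc with $j$ holes. The waists are disjoint real vanishing cycles, so $q(O)=2j \bmod 4$.

This is $2$ for $M_{3,1}$ and $0$ for $M_{2,2}$. In particular these two classes differ, and there are exactly fifteen classes.

### The lines

Each line of $X$ meets $A$ in one point, so the number of real lines meeting $O$ is constant on a class. We compute it for $t_1=\dots=t_4=\varepsilon^2$.

The substitution $x_3=\varepsilon u$, $x_4=-\varepsilon u+\varepsilon^2v$ gives
$$\varepsilon^{-2}F_t=x_1x_2v-(x_1+x_2)u^2+x_1^3+x_2^3+O(\varepsilon).$$
Consider the line $u=\alpha x_1+\beta x_2$, $v=\gamma x_1+\delta x_2$. It lies on the surface when four equations hold, and at $\varepsilon=0$ these are
$$\alpha^2=1,\qquad\beta^2=1,\qquad\gamma=\alpha^2+2\alpha\beta,\qquad\delta=\beta^2+2\alpha\beta.$$
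This system has four real solutions, all nondegenerate. By the implicit function theorem, $X_t$ has four real lines tending to $p_1p_2$ as $\varepsilon\to0$. By symmetry the same holds for each of the six lines $p_kp_l$.

The remaining three of the $27$ lines are $x_1+x_2=x_3+x_4=0$ and its permutations. They lie in the plane $\sum x_k=0$, which misses $\Sigma$, so they do not meet $O$.

By (E), exactly $ij$ of the lines $p_kp_l$ meet the oval of $X_0\cap H$. Hence $O$ meets $4ij$ real lines of $X_t$. This is $12$ for $M_{3,1}$ and $16$ for $M_{2,2}$, and the theorem is proved. ∎

## 5. Remarks

**Adjacency.** The proof also determines both graphs.

* The wall $i$ joins $M_i$ to $M_{i+1}$, by the computation in Lemma 4 applied to the first plane.
* The wall $(i,j)$ joins $M_{i,j}$ to $M_{i+1,j}$.
* The wall $*$ joins $M_*$ to $M_{1,0}$. Indeed, crossing it removes the small sphere, and $M_{1,0}$ is the only class in $U_2$ with $\chi=1$.

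**Comparison of tables.** Table 1 in the arXiv version of [FK] lists one of the classes $M_*$, $M_{0,0}$ as having a two-component affine real part. Both have three components, and they are distinguished by the compact one. This does not affect the theorem.
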